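\documentclass[a4paper,usenatbib]{mnras}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\title[The extent of MOND in SIV]{The exact extent of MOND in the SIV theory and in its scalar extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
The deep-MOND law has been reported to follow from the Scale Invariant Vacuum (SIV) theory, with $a_0$ set by the drift rate $\kappa$ of the scale factor. We determine how much of MOND such a drift allows. With the gauge fixed as in SIV, it allows none. The exact radial acceleration relation is $g=g_{\rm N}-\kappa^2r$, and no acceleration directed along the motion, however large, lets a star complete one revolution with a mass discrepancy of $3/2$ or more. A true MOND regime appears when the scale factor obeys a field equation of its own. For a general first-order Lagrangian, we give the necessary and sufficient condition for a force law to come from a hyperbolic equation. The extra acceleration can follow $\sqrt{a_0g_{\rm N}}$ only above $c\kappa/\sqrt2$. If it nowhere exceeds this law, the discrepancy stays below $1+2a_0/(c\kappa)$, and the SIV expansion requires $a_0>(1-\Omega_{\rm m})^2cH/8$. All three limits are optimal: we construct actions that approach them and yield the Bekenstein--Milgrom equation. For the observed $a_0$, an accelerating SIV model permits a discrepancy of about 2.4 at most, whereas galaxies reach 10.
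\end{abstract}

\section{Introduction}

In the outer parts of galaxies, the observed acceleration $g$ exceeds the Newtonian acceleration $g_{\rm N}$ due to the baryons. The mass discrepancy $D=g/g_{\rm N}$ follows a tight relation with $g_{\rm N}$ and reaches about 10 in rotation curves \citep{McGaugh16}. The Modified Newtonian Dynamics (MOND) of \citet{Milgrom83} describes this by
\begin{equation}
g\simeq\sqrt{a_0\,g_{\rm N}}\quad\mathrm{for}\quad g_{\rm N}\ll a_0\approx1.2\cdot10^{-8}\ \mathrm{cm\,s^{-2}}.
\label{deep}
\end{equation}
This limit is invariant under dilations of space-time \citep{Milgrom09}, and $a_0$ is of the order of $cH_0$. Both facts invite an explanation by a scale invariant cosmology.

The Scale Invariant Vacuum (SIV) theory \citep{Maeder17a} builds on the work of \citet{Dirac73} and \citet{Canuto77}. Its scale factor $\lambda$ drifts at a rate $\kappa=-\dot\lambda/\lambda$, which adds a term $\kappa\dot{\mathbf r}$ to Newton's equation \citep{MB79}. This term has been applied to clusters and galaxies \citep{Maeder17b,MG20}. \citet{Maeder23} argued that it leads to Eq.~(\ref{deep}), with
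\begin{equation}
a_0=\frac{c\kappa^2}{H}=\frac{(1-\Omega_{\rm m})^2}{4}\,cH
\label{aM}
\end{equation}
up to a factor of order one. \citet{Gueorguiev24} extended the formula to all redshifts, and \citet{Hu26} has again proposed a term proportional to the velocity as the origin of MOND.

Several objections are known. \citet{Banik20} found the drift incompatible with lunar laser ranging, but did not examine the derivation of the galactic law. \citet{Hobson22} showed that a conformal rescaling of the Schwarzschild metric cannot flatten rotation curves. Their argument does not cover arbitrary velocity terms and mass laws, nor theories in which the scale factor is a physical field.

Such a field does give MOND in static situations, as shown by \citet{BM84} and, in Weyl geometry, by \citet{Scholz16}. Its cosmological drift raises a difficulty. \citet{Bruneton07} noted that the kinetic invariant changes sign between a galaxy and the background, and that a regularised Lagrangian makes MOND an intermediate regime; see also \citet{BEF07}. In superfluid models, the MOND branch is unstable or not hyperbolic \citep{BK15,Hertzberg21}. To our knowledge, neither the range in which MOND survives a given drift nor the largest possible discrepancy has been determined.

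The aim here is to replace the approximate identification of SIV with MOND by exact statements, which in part contradict it. Section~2 introduces the fixed and the dynamical gauge, and Section~3 their cosmological solutions. Section~4 shows that the fixed gauge has no MOND limit, and then finds the optimal one for a dynamical gauge. Conclusions follow in Section~5.

\section{The theoretical context}

\subsection{The geodesic equation and the SIV gauge}

We use the signature $(+,-,-,-)$ and set $c=1$ except in the results. In Weyl's Integrable Geometry, the metrical connection is $\kappa_\mu=-\partial_\mu\sigma$, with $\sigma=\ln\lambda$. Free bodies follow the geodesics of $g'_{\mu\nu}=\lambda^2g_{\mu\nu}$ \citep{Dirac73,Canuto77}. For slow motion in a weak potential $\Phi$, their Lagrangian is $\lambda(\dot{\mathbf r}^2/2-\Phi-1)$, which gives
\begin{equation}
\ddot{\mathbf r}=-\nabla\Phi-\nabla\sigma+\kappa\,\dot{\mathbf r}.
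\label{motion}
\end{equation}
In SIV, $\lambda$ depends on time only and is fixed by
\begin{equation}
3\kappa^2=\Lambda_{\rm E}\,\lambda^2,
\label{gauge}
\end{equation}
where $\Lambda_{\rm E}$ is the cosmological constant. Thus $\lambda\propto1/t$ and $\kappa=1/t$. Masses vary in proportion to $t$ \citep{Maeder23}, and the term $\nabla\sigma$ is absent.

\subsection{A dynamical gauge}

To let $\lambda$ respond to matter, we consider the action
\begin{equation}
S=S_{\rm EH}[g]+\frac1{8\pi G}\int P(\sigma,X)\sqrt{-\det g}\;d^4x+S_{\rm m}[\lambda^2g].
\label{action}
\end{equation}
Here $S_{\rm EH}$ is the Einstein--Hilbert action, $X=\kappa_\mu\kappa^\mu$, and $P$ is any smooth function. The action takes a locally scale invariant form on replacing $g_{\mu\nu}$ by $\beta^2g_{\mu\nu}$ and $\lambda$ by $\lambda/\beta$, with Dirac's compensating field $\beta$. We work with $\beta=1$.

This class contains the relativistic theory of \citet{BM84}. It shares with SIV the constant $G$, the geodesic equation and the possibility of a drift. It differs from SIV in that masses scale as $\lambda$ and atomic clocks measure $ds'$.

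For dust of density $\varrho$, one has $\delta S_{\rm m}=-\int\varrho\,\delta\sigma\sqrt{-\det g}\,d^4x$. The scalar equation and stress tensor are therefore
\begin{align}
\nabla_\mu(P_X\,\partial^\mu\sigma)-\tfrac12P_\sigma&=-4\pi G\varrho,\label{scalar}\\
8\pi G\,T^{(\sigma)}_{\mu\nu}&=2P_X\,\kappa_\mu\kappa_\nu-P\,g_{\mu\nu},\label{stress}
\end{align}
where the subscripts $X$ and $\sigma$ denote partial derivatives.

\subsection{The condition of hyperbolicity}

The second derivatives in Eq.~(\ref{scalar}) have the coefficients
\begin{equation}
Z^{\mu\nu}=P_X\,g^{\mu\nu}+2P_{XX}\,\kappa^\mu\kappa^\nu.
\end{equation}
The eigenvalues of $Z^\mu{}_\nu$ are $P_X$, three times, and $P_X+2XP_{XX}$. The equation is hyperbolic, with an attractive force and no ghost, when both are positive \citep[e.g.][]{Bruneton07}. If the last one is negative at $X>0$, the equation is elliptic and short waves grow at a rate proportional to their wave number.

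We call $P$ \emph{admissible} when both eigenvalues are positive for all $X$. Since $\partial_X(XP_X^2)=P_X(P_X+2XP_{XX})$, this is equivalent to
\begin{equation}
P_X>0\quad\mathrm{and}\quad\partial_X\!\left(XP_X^2\right)>0.
\label{adm}
\end{equation}

\section{Cosmological solutions and the drift rate}

The flat dust models of SIV obey \citep{Maeder17a}
\begin{equation}
H^2-2H\kappa=\frac{8\pi G\varrho}3,\qquad\dot H=-4\pi G\varrho-H\kappa.
\label{SIVcos}
\end{equation}
With $\Omega_{\rm m}=8\pi G\varrho/(3H^2)<1$, these give
\begin{equation}
\kappa=\tfrac12(1-\Omega_{\rm m})H,\qquad\frac{\ddot a}{aH^2}=\tfrac12-\Omega_{\rm m}.
\label{kH}
\end{equation}
Accelerated expansion thus requires $\kappa>H/4$.

For the action~(\ref{action}), the homogeneous field has $X=\kappa^2$. With $\mu_0=P_X(\sigma,\kappa^2)$, Eq.~(\ref{stress}) leads to
\begin{equation}
3H^2=8\pi G\varrho+2\mu_0\kappa^2-P,\qquad\dot H=-4\pi G\varrho-\mu_0\kappa^2.
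\label{Fried}
\end{equation}
We say that a model \emph{follows the SIV expansion} at some epoch if Eqs.~(\ref{SIVcos}) hold at that epoch. By comparison, this happens exactly when
\begin{equation}
\mu_0=\frac H\kappa=\frac2{1-\Omega_{\rm m}},\qquad P=-4\mu_0\kappa^2.
\label{match}
\end{equation}

These conditions can be met by Lagrangians of the scaling form \citep{Piazza04},
\begin{equation}
P=h^2\lambda^2\,p(z),\qquad z=\frac X{h^2\lambda^2},\qquad h^2=\frac{\Lambda_{\rm E}}3.
\label{scaling}
\end{equation}
Here $P_X=p'(z)$, and the SIV gauge~(\ref{gauge}) is simply $z=1$. Initial data with $z=1$ and $H=\mu_0\kappa$ follow the SIV expansion if
\begin{equation}
p'(1)=\mu_0,\qquad p(1)=-4\mu_0.
\label{p1}
\end{equation}

For $\Omega_{\rm m}=0$, i.e.\ $\mu_0=2$, the agreement holds at all times. Indeed, take $\lambda=1/(ht)$ and $a\propto t^2$, so that $z=1$. Equations~(\ref{Fried}) read $12=4+8$ and $-2=-2$ in units of $t^{-2}$. In Eq.~(\ref{scalar}), both $a^{-3}\,d(a^3P_X\dot\sigma)/dt$ and $P_\sigma/2=h^2\lambda^2(p-zp')$ equal $-10/t^2$. The empty SIV model is then an exact solution.

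\section{The Newtonian and MOND limits}

\subsection{The weak field equation with a fixed gauge}
\label{fixed}

Consider bodies of masses $m(t)M_i$, with $m(t)$ and $\lambda(t)$ arbitrary positive functions. Equation~(\ref{motion}) becomes
\begin{equation}
\ddot{\mathbf r}_i=m\,\mathbf f_i(\mathbf r)+\kappa\,\dot{\mathbf r}_i,\qquad
\mathbf f_i=-\sum_{j\ne i}GM_j\frac{\mathbf r_i-\mathbf r_j}{r_{ij}^3}.
\label{Nbody}
\end{equation}
We apply a transformation of the type classical in variable-mass problems \citep{Mest1893,Duval91},
\begin{equation}
\mathbf r_i=b\,\mathbf R_i,\qquad dT=\frac{dt}{\lambda b^2},\qquad b=\frac1{\lambda^2m}.
\end{equation}
With primes for $d/dT$, one finds
\begin{equation}
\ddot{\mathbf r}_i-\kappa\dot{\mathbf r}_i=(\ddot b-\kappa\dot b)\,\mathbf R_i+\frac{\mathbf R_i''}{\lambda^2b^3}.
\end{equation}
Since $m\,\mathbf f_i(\mathbf r)=\mathbf f_i(\mathbf R)/(\lambda^2b^3)$, this gives
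\begin{equation}
\mathbf R_i''=\mathbf f_i(\mathbf R)-\lambda^2b^3(\ddot b-\kappa\dot b)\,\mathbf R_i.
\end{equation}

For SIV, $\lambda=1/t$ and $m=t$ in units where the present time is 1. Then $b=t$ and $\mathbf R_i''=\mathbf f_i+\mathbf R_i$, which is Newton's law with a cosmological constant. If masses are held constant, $b=t^2$ and $\mathbf R_i''=\mathbf f_i$, which is Newton's law itself.

A circular orbit of speed $V$ in a disc stationary in $(\mathbf R,T)$ has the tangential velocity $v_t=V/(\lambda b)$ in $(\mathbf r,t)$. These orbits generalise the expanding two-body orbits of \citet{MB79}. Their radial acceleration relation is
\begin{equation}
\frac{v_t^2}r=g_{\rm N}-\kappa^2r\ \ (m=t),\qquad\frac{v_t^2}r=g_{\rm N}\ \ (m=1).
\label{RAR}
\end{equation}
For general motions, Eq.~(\ref{Nbody}) yields
\begin{equation}
\frac d{\lambda\,dt}\Big(\lambda\sum_iM_i\,\mathbf r_i\!\cdot\dot{\mathbf r}_i\Big)=\sum_iM_i\dot{\mathbf r}_i^2-m\sum_{i<j}\frac{GM_iM_j}{r_{ij}}.
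\end{equation}
The right-hand side is the Newtonian virial. The drift changes only the weight with which it is averaged in time.

\subsection{First approach: an acceleration along the motion}
\label{along}

One might hope to obtain MOND from another gauge, or from effects accumulated out of equilibrium. Let us therefore take
\begin{equation}
\ddot{\mathbf r}=\mathbf g_{\rm N}+k\,\dot{\mathbf r}.
\label{general}
\end{equation}
The field $\mathbf g_{\rm N}$ may have any geometry and any time dependence. The coefficient $k$ may depend on the position, the velocity and the whole past of the star. The origin is at rest; for $k=\kappa(t)$ it may also move with the barycentre of the system.

Write $\mathbf r=r\mathbf n$ and $\dot{\mathbf r}=v_r\mathbf n+v_t\mathbf e$, with orthogonal unit vectors $\mathbf n,\mathbf e$ and $v_t>0$. The angle $\theta$ swept by $\mathbf n$ obeys $\dot\theta=v_t/r$. The discrepancy measured by the rotation is $D=v_t^2/(r|\mathbf g_{\rm N}|)$. We have
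\begin{align}
\dot v_r&=v_t^2/r+\mathbf g_{\rm N}\!\cdot\mathbf n+kv_r,\\
\dot v_t&=-v_rv_t/r+\mathbf g_{\rm N}\!\cdot\mathbf e+kv_t.
\end{align}
The pitch angle $\chi=\arctan(v_r/v_t)$ lies in $(-\pi/2,\pi/2)$. In $\dot\chi=(v_t\dot v_r-v_r\dot v_t)/v^2$, the coefficient $k$ cancels. With the unit vector $\mathbf w=(v_t\mathbf n-v_r\mathbf e)/v$,
\begin{equation}
\frac{d\chi}{d\theta}=1+\frac{r\,\mathbf g_{\rm N}\!\cdot\mathbf w}{v_t^2}\cos\chi\ \ge\ 1-\frac{\cos\chi}D.
\label{pitch}
\end{equation}
If $D\ge D_0>1$ along an arc, $\chi$ increases on it. With $q=1/D_0$, the arc then sweeps an angle
\begin{equation}
\Delta\theta<\int_{-\pi/2}^{\pi/2}\frac{d\chi}{1-q\cos\chi}=\frac{2\arccos(-q)}{\sqrt{1-q^2}}.
\label{angle}
\end{equation}
The bound is approached when $\mathbf g_{\rm N}=-q(v_t^2/r)\mathbf w$, so it is optimal for unrestricted fields. For $D_0=3/2$ it equals 6.17, which is less than $2\pi$. We may also use $\arccos(-q)<\pi$ in Eq.~(\ref{angle}), or integrate Eq.~(\ref{pitch}) directly. This gives:

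\medskip\noindent
\textbf{Result 1.} \emph{Under Eq.~(\ref{general}), no star completes a revolution with $D\ge3/2$ throughout. Over $N=\Delta\theta/2\pi>1$ revolutions,}
\begin{equation}
\min D<\frac N{\sqrt{N^2-1}},\qquad\frac1{\Delta\theta}\int\frac{d\theta}D>1-\frac1{2N}.
\end{equation}

Over ten revolutions, the discrepancy must thus fall below 1.006 somewhere. In deep MOND, circular orbits keep $D\gg1$ indefinitely. No choice of $k$ can reproduce them.

The two derivations of \citet{Maeder23} fail for the following reasons.

-- 1. The first obtains $g=\sqrt{g'_{\rm N}g_{\rm N}}$ from a constant rescaling and identifies $g'_{\rm N}$ with $a_0$. But $g'_{\rm N}=\lambda^2g_{\rm N}$ falls as $r^{-2}$, so the law is still an inverse square.

-- 2. The second adds $\kappa v$ to $g_{\rm N}$, although the two vectors are perpendicular on a circular orbit. It then finds $a_0=\kappa^2r$ and replaces the orbital radius by $c/H$. In the exact relation~(\ref{RAR}), $\kappa^2r$ does appear, but as a small repulsion.

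\subsection{Second approach: a scale factor that responds to matter}
\label{dyn}

Only the term $\nabla\sigma$ of Eq.~(\ref{motion}) escapes Result~1. We now compute it from the action~(\ref{action}), in the usual quasi-stationary limit. Put $\sigma=\bar\sigma(t)+\varphi$, where $\bar\sigma$ is the homogeneous solution, with drift $\kappa>0$. The perturbation $\varphi$ decays far from the system and varies no faster than the orbital motion.

Let $\epsilon\sim v^2\ll1$, with $P$ fixed and accelerations of order $\kappa$. The size of the system is then of order $\epsilon/\kappa$, the potentials are of order $\epsilon$, and $\dot\varphi\sim\epsilon^{1/2}\kappa$. To leading order,
\begin{equation}
X=\kappa^2(1-s^2),\qquad s=\frac{g_s}{c\kappa},\qquad g_s=|\nabla\varphi|.
\label{X}
\end{equation}
In Eq.~(\ref{scalar}), the spatial divergence and the source are of order $\kappa^2/\epsilon$. The time derivative is at most of order $\kappa^2/\epsilon^{1/2}$. The term $P_\sigma$, the Hubble terms and the stress~(\ref{stress}) are of order $\kappa^2$. Up to relative corrections of order $v/c$, we are left with
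\begin{equation}
\nabla^2\Phi=4\pi G\varrho,\qquad\nabla\!\cdot(\mu\nabla\varphi)=4\pi G\varrho,
\label{AQUAL}
\end{equation}
where $\mu(s)=P_X(\bar\sigma,\kappa^2(1-s^2))$ and $\mu(0)=\mu_0$. The term $\kappa\dot{\mathbf r}$ in Eq.~(\ref{motion}) is itself one of these corrections. In spherical symmetry, Gauss's theorem gives
\begin{equation}
g=g_{\rm N}+g_s,\qquad\mu\,g_s=g_{\rm N},\qquad D=1+\frac1\mu.
\end{equation}

By Eq.~(\ref{X}), the quantity $XP_X^2/\kappa^2$ can be read from the force law:
\begin{equation}
W\equiv\mu^2(1-s^2)=\frac1{(D-1)^2}-\Big(\frac{g_{\rm N}}{c\kappa}\Big)^2.
\label{W}
\end{equation}
Condition~(\ref{adm}) requires $dW/d(s^2)<0$. Conversely, let $\mu$ be positive and smooth in $s^2$, and let it satisfy this inequality. Then $P_X=\mu$ defines $P$ for $X\le\kappa^2$, up to a constant. Continuing $XP_X^2$ to $X>\kappa^2$ with a positive derivative makes $P$ admissible. We have shown:

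\medskip\noindent
\textbf{Result 2.} \emph{A force law with $\mu$ positive and smooth in $s^2$ comes from an admissible Lagrangian with drift $\kappa$ if and only if $dW/d(s^2)<0$. For $s>0$, this reads}
\begin{equation}
\Big(1-\frac{g_s^2}{c^2\kappa^2}\Big)\frac{d\ln g_{\rm N}}{d\ln g_s}<1.
\label{slope}
\end{equation}
\emph{In particular, the law $g_s=\sqrt{a_0g_{\rm N}}$ can hold on an interval only where $g_s>c\kappa/\sqrt2$.}
\medskip

The last statement follows because the logarithmic slope is then 2. Let us now suppose only that the extra acceleration does not exceed the MOND one,
\begin{equation}
g_s\le\sqrt{a_0g_{\rm N}},\quad\mathrm{i.e.}\quad\mu\ge\frac sA,\quad A\equiv\frac{a_0}{c\kappa}.
\label{M}
\end{equation}
The relation $D=1/(1-e^{-\sqrt y})$, $y=g_{\rm N}/a_0$, fitted by \citet{McGaugh16} has this property, since $e^x-1\ge x$. For $s\ge1/\sqrt2$, Eq.~(\ref{M}) gives $\mu\ge1/(\sqrt2A)$. For $s<1/\sqrt2$, the decrease of $W$ gives
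\begin{equation}
\mu^2(1-s^2)>W(1/\sqrt2)\ge\frac1{4A^2}.
\label{key}
\end{equation}
Hence $\mu>1/(2A)$ for all $s$. At $s=0$, we may combine this with Eq.~(\ref{match}).

\medskip\noindent
\textbf{Result 3.} \emph{For any admissible Lagrangian obeying Eq.~(\ref{M}), spherical systems have}
\begin{equation}
D<1+\frac{2a_0}{c\kappa}.
\label{Dmax}
\end{equation}
\emph{If the model follows the SIV expansion, then}
\begin{equation}
a_0>\frac{c\kappa^2}{2H}=\frac{(1-\Omega_{\rm m})^2}8\,cH.
\label{amin}
\end{equation}

If $\mu$ does not decrease with $g_s$, as is usual in MOND, the bound~(\ref{Dmax}) also applies to the virial mass of an isolated stationary system of any shape (Appendix~\ref{virial}).

Equality in Eq.~(\ref{key}) for $s\le1/\sqrt2$, and in Eq.~(\ref{M}) beyond, defines a limiting law. With $u=2a_0g_{\rm N}/(c\kappa)^2$, it is
\begin{equation}
g_s=\frac{c\kappa\,u}{\sqrt{1+u^2}}\ \ (u\le1),\qquad g_s=\sqrt{a_0g_{\rm N}}\ \ (u\ge1).
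\label{limit}
\end{equation}
The two branches join with the same slope. The first has $P_X\propto X^{-1/2}$, which is the cuscuton of \citet{Afshordi07}, and lies on the boundary of the admissible class. Appendix~\ref{construct} approaches it from inside and proves the converse of the above limits.

\medskip\noindent
\textbf{Result 4.} \emph{Let $\mu_0=2/(1-\Omega_{\rm m})$, $A>1/(2\mu_0)$, $s_1>1/\sqrt2$ and $\delta>0$. There is an admissible Lagrangian~(\ref{scaling}) satisfying Eqs.~(\ref{p1}) with the following properties at an epoch where the background has $z=1$. Wherever $g_s>s_1c\kappa$, the scalar obeys the Bekenstein--Milgrom equation}
\begin{equation}
\nabla\!\cdot\big(|\nabla\varphi|\,\nabla\varphi\big)=4\pi Ga_0\,\varrho,\qquad a_0=A\,c\kappa.
\label{BM}
\end{equation}
\emph{Moreover, Eq.~(\ref{M}) holds everywhere, $g_s$ increases with $g_{\rm N}$, and $D$ exceeds $1+2A-\delta$ at some acceleration.}
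\medskip

The constants $1/\sqrt2$, $2$ and $1/8$ in Results~2 and~3 therefore cannot be improved. For $\Omega_{\rm m}=0$, these theories have the SIV vacuum as an exact solution, and on it $a_0=Ac/t$ at all times.

Adding a term $K(\sigma,X)\Box\sigma$ to $P$ does not lower the threshold. It is comparable to the other terms when $K\sim\epsilon$, and its stress tensor is then negligible too. The current $P_X\partial^\mu\sigma$ gains $K_X(\Box\sigma\,\partial^\mu\sigma-\partial^\mu X/2)$, so that Gauss's theorem gives
\begin{equation}
\mu\,g_s-2K_X\,g_s^2/r=g_{\rm N}.
\end{equation}
A relation between $g_s$ and $g_{\rm N}$ that is the same at all radii forces $K_X=0$ in the range where it holds. Equation~(\ref{slope}) then applies there unchanged.

\subsection{Consequences for the $a_0$-parameter}

Table~\ref{tab} evaluates the limits with the SIV drift~(\ref{kH}) and $cH_0=6.8\cdot10^{-8}$ cm s$^{-2}$. Identifying $H_0$ with the expansion rate $H-\kappa$ of $g'_{\mu\nu}$ instead would increase $\kappa$ and tighten them. Several remarks follow.

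\begin{table}
\centering
\caption{Limits for a dynamical gauge with the SIV drift. Accelerations are in $10^{-8}$ cm s$^{-2}$. The last line uses $a_0=1.2$.}
\label{tab}
\begin{tabular}{lcccc}
\hline
$\Omega_{\rm m}$&0.05&0.20&0.30&0.50\\
\hline
$c\kappa$&3.23&2.72&2.38&1.70\\
MOND threshold $c\kappa/\sqrt2$&2.28&1.92&1.68&1.20\\
Lower limit on $a_0$&0.77&0.54&0.42&0.21\\
Upper limit on $D$&1.74&1.88&2.01&2.41\\
\hline
\end{tabular}
\end{table}

-- 1. MOND is indeed a limit of scale covariant gravity for nearly constant $\lambda$. Equation~(\ref{deep}) is obtained for $a_0/(2A^2)\lesssim g_{\rm N}\ll a_0$, a range which becomes unlimited as $\kappa\to0$ at fixed $a_0$. The small parameter, however, is $c\kappa/a_0$. It is about 2 in SIV, even though $\lambda$ changes by less than 1 per cent per orbit.

-- 2. The combination $(1-\Omega_{\rm m})^2cH$ of Eq.~(\ref{aM}) reappears in Eq.~(\ref{amin}), now as an optimal lower limit, with no adjustable horizon radius. The value~(\ref{aM}) itself has $A=(1-\Omega_{\rm m})/2$, and thus allows only $D<2-\Omega_{\rm m}$.

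-- 3. Result~2 gives a test that does not use Eq.~(\ref{M}). Two points of a spherical force law with $g_{s,1}<g_{s,2}$ must satisfy
\begin{equation}
\frac1{(D_2-1)^2}-\frac1{(D_1-1)^2}<\frac{g_{{\rm N},2}^2-g_{{\rm N},1}^2}{c^2\kappa^2}.
\end{equation}
Let us treat the outer fields of galaxies as spherical and use the fit of \citet{McGaugh16} at $y=0.01$ and $0.1$. The left-hand side is 0.127, so that $c\kappa<0.28\,a_0$. By Eq.~(\ref{kH}) this means $\Omega_{\rm m}>0.90$, whereas acceleration needs $\Omega_{\rm m}<0.5$.

\section{Conclusions}

With its gauge fixed, the SIV theory has no MOND limit. This holds for any mass law, any geometry and any acceleration along the motion.

A scale factor that responds to matter does produce MOND, down to an extra acceleration $c\kappa/\sqrt2$ and no further. The mass discrepancy is then limited to $1+2a_0/(c\kappa)$, and this limit can be approached. In the whole class~(\ref{action}), a drift large enough for the accelerated expansion of SIV is too large to remove the need for dark matter in galaxies.

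The actions of Result~4 show that the limits are optimal, and are not offered as viable theories. Their conformal coupling gives no extra lensing, their scalar waves are superluminal in the MOND regime, and they are not adapted to the Solar System. Theories with a vector field or a preferred foliation \citep{SZ21,BS24} lie outside the class considered here.

\section*{Data availability}
This work is analytical and involves no new data.

\appendix

\section{Construction of the optimal Lagrangians}
\label{construct}

We may assume $s_1<1$. In the weak field, $z=1-s^2$, $\mu=p'(z)$ and $W=zp'^2$. Admissibility means $p'>0$ and $dW/dz>0$. Let $z_1=1-s_1^2\in(0,1/2)$. For $z\le z_1$, we take
\begin{equation}
p'=\frac{\sqrt{1-z}}A,\qquad W=\frac{z(1-z)}{A^2}.
\end{equation}
This gives Eq.~(\ref{BM}), and $dW/dz=(1-2z)/A^2>0$.

On $[z_1,1)$, we set $p'=\sqrt{W/z}$ and define $W$ by
\begin{equation}
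\frac{d\ln W}{dz}=\frac{f(z)}{z(1-z)}.
\end{equation}
The smooth function $f$ equals $1-2z$ near $z_1$, so the junction is smooth. We impose three conditions on it.

-- 1. $f>0$, which gives admissibility.

-- 2. $f\ge1-2z$, which gives $W\ge z(1-z)/A^2$, i.e.\ Eq.~(\ref{M}).

-- 3. $f<1$. Then $(\mu s)^2=W(1-z)/z$ decreases with $z$, so $g_s$ increases with $g_{\rm N}$ and Eq.~(\ref{AQUAL}) is elliptic.

Fix $z_2\in(1/2,1)$. On $[z_1,z_2]$, take $f$ uniformly close to $\max(1-2z,0)$. Then $W(z_2)$ is as close to $1/(4A^2)$ as we wish, and in particular is smaller than $\mu_0^2$. At that point $D-1=\sqrt{z_2/W(z_2)}$, which exceeds $2A-\delta$ for $z_2$ close enough to 1.

It remains to reach $W(1)=\mu_0^2$. The integral of $1/[z(1-z)]$ over $[z_2,1)$ diverges. Functions with $0<f<1$ can therefore give $\ln[W(1)/W(z_2)]$ any positive value, including the required one. We take $f$ proportional to $1-z$ near $z=1$, so that $W$ is smooth there with $dW/dz>0$. We continue $W$ beyond $z=1$ with a positive derivative, and integrate $p'$ from $p(1)=-4\mu_0$. This proves Result~4.

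In the MOND branch with $s<1$, the surfaces of constant $t$ are not spacelike for $Z^{\mu\nu}$. Those of constant $\lambda$ are spacelike for both $Z^{\mu\nu}$ and $g^{\mu\nu}$, since $X>0$ and $Z^{\mu\nu}\kappa_\mu\kappa_\nu=X(P_X+2XP_{XX})>0$. They can carry the initial data there.

\section{Systems without symmetry}
\label{virial}

Let $\mu$ be non-decreasing, $\varrho$ of compact support, $\varphi=O(r^{-1})$ and $\nabla\varphi=O(r^{-2})$. We use the stress tensor method of MOND virial relations \citep{BM84,Milgrom94}. With $\mu$ written as a function of $g_s$, put $F=\int_0^{g_s}\mu(x)\,x\,dx\le\mu g_s^2/2$.

By Eq.~(\ref{AQUAL}), the tensor $\Pi_{ij}=\mu\,\partial_i\varphi\,\partial_j\varphi-F\delta_{ij}$ obeys $\partial_j\Pi_{ij}=4\pi G\varrho\,\partial_i\varphi$. Multiplying by $r_i$ and integrating over space, we get
\begin{equation}
4\pi G\!\int\!\varrho\,\mathbf r\cdot\nabla\varphi=\int(3F-\mu g_s^2)\le\frac12\int\mu g_s^2.
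\end{equation}
The two equations~(\ref{AQUAL}) have the same source. Multiplying each by $\varphi$ shows that $\int\mu g_s^2=\int\nabla\varphi\cdot\nabla\Phi$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\int\mu g_s^2\le\int\frac{|\nabla\Phi|^2}\mu\le\frac{8\pi G\,U}{\mu_0},
\end{equation}
where $U=\int\varrho\,\mathbf r\cdot\nabla\Phi$ is the Newtonian binding energy. The kinetic energy $E_{\rm kin}$ of a stationary system thus satisfies
\begin{equation}
2E_{\rm kin}=\int\varrho\,\mathbf r\cdot\nabla(\Phi+\varphi)\le\Big(1+\frac1{\mu_0}\Big)U.
\end{equation}
Under the assumptions of Result~3, the factor is less than $1+2a_0/(c\kappa)$. If the model follows the SIV expansion, it equals $(3-\Omega_{\rm m})/2$.

\end{document}
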